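\documentclass[amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vn}{{\bf n}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vs}{{\bf s}}
\newcommand{\vnu}{\bm{\nu}}
\newcommand{\vep}{\bm{\varepsilon}}

\begin{document}

\title{Plykin attractor in cubic coupled oscillators and in autonomous polynomial flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two coupled oscillators with cubic nonlinearity are considered, whose periodic coefficients are given by elementary formulas. It is proved that, in an asymptotic range of the two parameters, the Poincar\'e map with the overall phase eliminated has an attracting invariant sphere carrying four sources and a uniformly hyperbolic Plykin attractor. The cone criterion is verified analytically. Degree three is the lowest possible for such amplitude equations. The construction also gives two explicit autonomous polynomial systems, of degree five in $\mathbb R^4$ and of degree nine in $\mathbb R^3$, with Plykin attractors that are uniformly hyperbolic in the whole phase space.
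\end{abstract}

\maketitle

\textbf{The Plykin attractor is the basic example of structurally stable chaos for a map of the plane or the sphere. Several oscillator models have been designed to display it. They need external modulation, and the evidence for their hyperbolicity comes from computations. This article presents a pair of oscillators for which hyperbolicity can be proved by hand. Only cubic nonlinearities are used. The modulation is chosen so that four special orbits, which become the holes of the attractor, are known exactly, and the evolution of infinitesimal perturbations reduces to one scalar equation. The modulation can then be removed. The outcome is an explicit autonomous system of three polynomial differential equations, the smallest number compatible with chaos, that provably has a Plykin attractor.}

\section{Introduction}
\label{sec1}

A uniformly hyperbolic attractor consists of saddle orbits whose expansion and contraction rates are bounded away from zero, and it survives every small change of the equations \cite{KH,Rob}. Plykin showed that a map of the sphere can have a one-dimensional attractor of this kind, and that its complement has at least four components, the holes \cite{Pl}. Below, a \textit{Plykin attractor} means a one-dimensional, transitive, uniformly hyperbolic attractor on the sphere with exactly four holes. The same name is used for its suspension.

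Structural stability and the Weierstrass approximation theorem imply that some polynomial flows have such attractors. That argument gives neither the equations nor their degree. Hunt constructed a non-autonomous flow by patching together formulas for different domains \cite{Hunt}. Belykh, Belykh and Mosekilde argued that a Plykin attractor can arise in a neuron model \cite{BBM}.

The closest earlier work is that of Kuznetsov \cite{K1}. He introduced two coupled oscillators with fifth-degree nonlinearity and coefficients switched in six stages, and checked the cone criterion numerically. The overall phase is a neutral variable there, so the attractor of the full system is only partially hyperbolic. He later proposed a planar system with smooth coefficients \cite{K2} and an electronic circuit \cite{K3}; the parameter space of the sphere map was examined in Ref.~\cite{Par}. These studies are numerical too. For the Smale--Williams attractor, autonomous oscillator models were studied in Ref.~\cite{KP}, and Wilczak gave a computer-assisted proof for a non-autonomous model \cite{Wil}. He reported that his attempt on the Plykin system of Ref.~\cite{K2} exceeded the available memory.

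In this article I construct explicit polynomial systems with a Plykin attractor and prove their hyperbolicity without computations. The first is a pair of modulated oscillators with cubic nonlinearity. The other two are autonomous and have no neutral phase. To my knowledge, no explicit autonomous polynomial system with a proved Plykin attractor has been published before.

The reduction of two oscillators to a sphere, and the projection from one of the holes, are taken from Ref.~\cite{K1}. Monotone quadratic forms as a test of hyperbolicity go back to Lewowicz \cite{Lew}. Maps that are hyperbolic except at finitely many neutral points are known as smooth and analytic models of pseudo-Anosov maps \cite{GK,LL}. Turning such points into sources follows Smale's derived-from-Anosov construction \cite{Sm}. The new ingredient is a polynomial flow for which a monotone form is available in closed form.

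Section~\ref{sec2} introduces the model. Section~\ref{sec3} proves that the corresponding flow on the sphere has a Plykin attractor. Section~\ref{sec4} transfers this result to the oscillators and derives the autonomous systems. Algebraic details are collected in the Appendix.

\section{Motion on a sphere and equations of the model}
\label{sec2}

For complex amplitudes $a$ and $b$, put
\begin{equation}
\rho=|a|^2+|b|^2,\qquad s_1+is_2=2\bar ab,\qquad s_3=|a|^2-|b|^2 .
\end{equation}
The vector $\vn=\vs/\rho$ lies on the unit sphere. Together with $\rho$, it determines the state up to the overall phase. Consider the cubic equations
\begin{equation}
\label{osc}
\begin{aligned}
\dot a&=\tfrac12\left[\mu(1-\rho)a+K_3s_3a+(K_1s_1-iK_2s_2)\,b\right],\\
\dot b&=\tfrac12\left[\mu(1-\rho)b-K_3s_3b+(K_1s_1+iK_2s_2)\,a\right].
\end{aligned}
\end{equation}
The real parts of $K_j$ describe nonlinear gain and loss, and the imaginary parts describe nonlinear frequency shifts. With $t_j=t-2\pi j/3$, we take
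\begin{equation}
\label{coef}
K_j=A_j+\delta\,\eta\,B_j,\qquad
A_j=\frac{\sqrt2\cos t_j}{i-\sqrt2\sin t_j},\qquad
B_j=\cos2t_j-i\sqrt2\sin t_j,
\end{equation}
where $\delta>0$ is a small parameter and
\begin{equation}
\label{Deta}
D=5+i\sqrt2\sin3t,\qquad \eta=\frac{3\sqrt3-D}{|D|^2}.
\end{equation}

Let $K$, $A$, $B$ be the diagonal matrices with these entries. All dot products below are complex bilinear. From (\ref{osc}) we get $\dot\vs=\mu(1-\rho)\vs+\rho\re K\vs+\vs\times\im K\vs$. Hence
\begin{equation}
\label{red}
\dot\vn=\rho\,X_K(\vn),\qquad \dot\rho=\mu\rho(1-\rho)+\rho^2\re(\vn\cdot K\vn),
\end{equation}
where $X_K(\vn)=\re K\vn-(\vn\cdot\re K\vn)\,\vn+\vn\times\im K\vn$. For large $\mu$ the variable $\rho$ stays close to 1, so we first study the flow
\begin{equation}
\label{sph}
\dot\vn=X_K(\vn).
\end{equation}
It commutes with the rotations by $\pi$ about the three coordinate axes.

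A \textit{frame} at $\vn$ is a vector $\ve=\ve'+i\ve''$ such that $(\ve',\ve'',\vn)$ is a positive orthonormal basis. A tangent vector $\vv$ has the complex coordinate $u=\vv\cdot\ve$, so that $\vv=(\bar u\ve+u\bar\ve)/2$. In this notation
\begin{equation}
\label{frame}
X_K\cdot\ve=\ve\cdot K\vn,\qquad \ve\cdot K\bar\ve=\tr K-\vn\cdot K\vn .
\end{equation}
When a frame is transported parallel in the direction $\vv$, its derivative is $-u\vn$. Differentiating the first relation in (\ref{frame}) therefore gives the equation in variations, written in a frame parallel along the orbit:
\begin{equation}
\label{var}
\dot u=\tfrac12(\tr K-3\,\vn\cdot K\vn)\,u+\tfrac12(\ve\cdot K\ve)\,\bar u .
\end{equation}

The coefficients (\ref{coef}) are built from a point $\vnu(t)$ moving uniformly along a great circle, and from its parallel frame $\vep=\dot\vnu+i\,\vnu\times\dot\vnu$:
\begin{equation}
\label{nu}
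\nu_j=\sqrt{2/3}\,\cos t_j,\qquad \varepsilon_j=(i-\sqrt2\sin t_j)/\sqrt3 .
\end{equation}
We have $\dot\vep=-\vnu$, $A_j=\nu_j/\varepsilon_j$ and $\varepsilon_1\varepsilon_2\varepsilon_3=-iD/(6\sqrt3)$. It follows that
\begin{equation}
T:=\tr A=-\dot D/D,\qquad \tr B=0 .
\end{equation}
The following products are computed in the Appendix:
\begin{equation}
\label{tab}
\begin{array}{c|cccccc}
M&\ \vep\cdot M\vep\ &\ \vep\cdot M\vnu\ &\ \vnu\cdot M\vnu\ &\ \vep\cdot M\bar\vep\ &\ \vnu\cdot M\bar\vep\ &\ \bar\vep\cdot M\bar\vep\\ \hline
A&0&1&T&0&3-18/D&-4T/3\\
B&-D/2&0&(\bar D-4)/2&(4-\bar D)/2&-i\sqrt2\cos3t&3(D-4)/2
\end{array}
\end{equation}
In particular $\vep\cdot K\vnu=1$, so $\vnu(t)$ solves (\ref{sph}) for every $\delta$. By symmetry, so do its three images under the rotations by $\pi$. These four distinct points will be called the \textit{centers}.

\section{Hyperbolic nature of the attractor on the sphere}
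\label{sec3}

Let $F$ be the map of the sphere generated by (\ref{sph}) over the period $2\pi$.

\medskip\noindent\textbf{Theorem 1.} \textit{There is $\delta_0>0$ such that, for $0<\delta<\delta_0$, the four centers are hyperbolic sources of $F$ and every other orbit tends to a Plykin attractor $\Lambda$. The holes of $\Lambda$ are the unstable manifolds of the centers. The map $F$ satisfies Axiom A and is structurally stable.}
\medskip

The proof has four steps. Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$.

\medskip\noindent\textbf{An exact equation for $\delta=0$.} Set
\begin{equation}
p=\ve\cdot A\ve,\qquad g=\ve\cdot A\vn,\qquad H=\vn\cdot A\vn-T,\qquad r=|p|/|D| .
\end{equation}
The functions $H$ and $r$ do not depend on the frame. Both vanish at the centers. Since $\vnu\times\vep=-i\vep$, the differences of the coefficients are
\begin{equation}
\label{ell}
\ell_j:=A_k-A_l=-\frac{i\varepsilon_j}{\varepsilon_k\varepsilon_l}=\frac{6\sqrt3\,\varepsilon_j^2}{D}\ne0 .
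\end{equation}
From $\dot\varepsilon_j/\varepsilon_j=-A_j$ we obtain $\dot\ell_j/\ell_j=2(A_k+A_l)-T$. This says that $\dot A-2A^2+TA$ is a scalar matrix.

Along an orbit $\dot\ve=-g\vn$, so $\dot p=\ve\cdot\dot A\ve-2g^2$. Expanding $A\ve$ in the frame gives
\[
\ve\cdot A^2\ve=(A\ve\cdot\ve)(A\ve\cdot\bar\ve)+(A\ve\cdot\vn)^2=-pH+g^2 .
\]
Using $\ve\cdot\ve=0$ and (\ref{var}), we arrive at
\begin{equation}
\label{pu}
\dot p=\Big(\frac{\dot D}{D}-2H\Big)p,\qquad
\dot u=\Big(\frac{\dot D}{D}-\frac32H\Big)u+\frac12\,p\,\bar u .
\end{equation}
Where $p\neq0$, the quantity $\zeta=u^2/(pD)$ is independent of the frame. By (\ref{pu}),
\begin{equation}
\label{zeta0}
\dot r=-2r\re H,\qquad \dot\zeta=-H\zeta+r\bar D\,|\zeta| .
\end{equation}
The last term pushes $\zeta$ to the right, because $\re\bar D=5$. It competes with the rotation of $\zeta$ caused by $\im H$.

\medskip\noindent\textbf{A bound for the rotation.} We show that $r$ vanishes only at the centers, and that everywhere on the sphere
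\begin{equation}
\label{key}
|\im H|\le3\sqrt2\;r .
\end{equation}

Put $q_j=e_j^2$. Then $\sum q_j=0$, $|q_j|=1-n_j^2$ and $\sum|q_j|=2$. Eliminating $q_l$ from $p=\sum A_jq_j$ gives
\begin{equation}
\label{wr}
\frac{q_k}{\ell_k}-\frac{q_j}{\ell_j}=\frac{p}{\ell_j\ell_k}.
\end{equation}
If $p=0$, the $q_j$ are proportional to $\varepsilon_j^2$, with a factor of modulus one. After a rotation of the frame we have $e_j=\pm\varepsilon_j$, so $\vn$ is a center. The derivative of $p$ in the direction $\vv$ is $-2gu$, and $g=1$ at $\vnu$. Thus $r$ is comparable to the distance from the set of centers, uniformly in $t$. In particular $H=O(r)$.

Now write
\[
\im H=\sum h_jn_j^2=\sum d_j|q_j|=\sum m_jx_j ,
\]
where
\[
h_j=-\im(A_k+A_l),\qquad d_j=\tfrac12(h_1+h_2+h_3)-h_j,\qquad m_j=d_j|\ell_j|,\qquad x_j=|q_j/\ell_j| .
\]
At a center $H=0$ and $x_1=x_2=x_3\neq0$, so $\sum m_j=0$. Choose $j$ with $m_km_l\ge0$. By (\ref{wr}) and the triangle inequality,
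\[
|\im H|=|m_k(x_k-x_j)+m_l(x_l-x_j)|\le|p|\,\frac{|d_k+d_l|}{|\ell_j|}=|p|\,\frac{|h_j|}{|\ell_j|}.
\]
We have $\im A_k=-\nu_k/[\sqrt3(1-\nu_k^2)]$, $\nu_k+\nu_l=-\nu_j$ and $\nu_k\nu_l=\nu_j^2-\frac12$. Therefore
\[
h_j=-\frac{\nu_j(\frac32-\nu_j^2)}{\sqrt3\,|\varepsilon_k\varepsilon_l|^2},\qquad
\frac{|h_j|}{|\ell_j|}=\frac{6|\nu_j|(\frac32-\nu_j^2)}{|D|}\le\frac{3\sqrt2}{|D|},
\]
since the maximum of $x(\frac32-x^2)$ for $x\geq0$ is $1/\sqrt2$. This proves (\ref{key}).

As $3\sqrt2<5$, the cone $\re\zeta\ge0$ is strictly invariant away from the centers. The centers themselves are neutral for $\delta=0$. The term $\delta\eta B$ is chosen to make them repelling.

\medskip\noindent\textbf{The cone criterion for $\delta>0$.} From now on, the constants in $O(\cdot)$ do not depend on $\delta$, $t$ or the point. Near $\vnu(t)$ use the coordinate $z=(\vn\cdot\vep)/D$, and use its symmetric copies near the other centers. By (\ref{var}) and (\ref{tab}),
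\begin{equation}
\label{lin}
\dot z=\delta(\alpha z+\beta\bar z)+O(|z|^2),\qquad \alpha=-\tfrac34\eta(\bar D-4),\qquad \beta=-\tfrac14\eta\bar D .
\end{equation}
The time averages $\langle|D|^{-2}\rangle=1/(15\sqrt3)$ and $\langle D^{-1}\rangle=1/(3\sqrt3)$ give
\[
\langle\beta\rangle=0,\qquad \langle\alpha\rangle=3\langle\eta\rangle=\lambda:=\frac35-\frac1{\sqrt3}>0 .
\]
Put $\sigma=\lambda\delta$.

Let $\hat\alpha$, $\hat\beta$ be periodic primitives of $\alpha-\lambda$ and $\beta$. Make the averaging substitution $z\mapsto z-\delta(\hat\alpha z+\hat\beta\bar z)$, cut off smoothly outside fixed neighborhoods of the centers. For small $\delta$ it is a periodic family of diffeomorphisms of the sphere. It transforms $X_K$ into $X_A+W$, where $W$ is smooth in $(\vn,t,\delta)$, vanishes for $\delta=0$, and vanishes at the centers. Near a center,
\begin{equation}
\label{W}
W=\sigma z+\delta^2{\cal L}z+O(\delta|z|^2).
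\end{equation}
Here ${\cal L}(t,\delta)$ is a bounded real-linear operator, and the remainder has derivative $O(\delta|z|)$. So the centers are hyperbolic sources. We keep the definitions of $p$, $H$, $r$, $\zeta$ unchanged as functions of the new variables.

Since $p$ has nondegenerate zeros, (\ref{zeta0}) and (\ref{W}) give $\dot r/r=-2\re H+\sigma+O(\delta r+\delta^2)$. Fix $c_0>0$ so that $2|H|\le\sigma/4$ whenever $r\le c_0\delta$. For small $\delta$,
\begin{equation}
\label{trap}
\dot r\ge\sigma r/2\qquad\mbox{when}\quad r\le c_0\delta .
\end{equation}
Every orbit other than a center therefore enters the region $r>c_0\delta$ and stays there. Every orbit meeting the region $r\le c_0\delta$ tends to a center in backward time. Let $\Lambda$ be the maximal invariant set of $F$ in $\{r\ge c_0\delta\}$. It is an attracting set. Its complement is the union of the unstable manifolds of the centers, which are four disjoint open discs. In particular $\Lambda$ is not empty.

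To study $\Lambda$ we may change the flow in the region $r<c_0\delta$. Multiply the term $\delta^2{\cal L}z$ by a smooth function of $r/\delta$ that equals 0 for $r\le c_0\delta/2$ and 1 for $r\ge c_0\delta$. This preserves (\ref{trap}), the set $\Lambda$, and the dynamics near $\Lambda$. The modified term is $O(\delta^2r)$, has derivative $O(\delta^2)$, and is supported where $\delta=O(r)$. Hence, for the modified field, the covariant derivatives satisfy
\[
\nabla_{\vv}W=\sigma\vv+O(\delta r|\vv|),\qquad \nabla_Wp=\big(\sigma+O(\delta r)\big)p
\]
on the whole sphere. Equations (\ref{zeta0}) become
\begin{equation}
\label{zeta}
\dot r/r=-2\re H+\sigma+O(\delta r),\qquad
\dot\zeta=(\sigma-H)\zeta+r\bar D|\zeta|+O(\delta r|\zeta|).
\end{equation}

The factor $\sigma-\re H$ only rescales $\zeta$, and we compensate for it with a weight. Near $\vnu$, the table (\ref{tab}) gives
\[
r=2|z|+O(|z|^2),\qquad \re H=\re[(4D-18)z]+O(|z|^2),\qquad 4D-18=2+4i\sqrt2\sin3t .
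\]
Let $L(\vn,t)$ be a smooth periodic function, independent of $\delta$, that equals $\re(-\frac43i\sqrt2\,z\cos3t)$ near each center. Then $L=O(r)$. Since $\dot z=O(r^2+\delta r)$, we have $\re H-\dot L=2\re z+O(r^2+\delta r)$ near the centers. Consequently, on the whole sphere,
\begin{equation}
\label{L}
|\re H-\dot L|\le r+O(r^2+\delta r).
\end{equation}
Define
\begin{equation}
\chi=\frac{\sqrt\delta}{r+\sqrt\delta},\qquad
\phi=-\ln r+\tfrac12\ln(r+\sqrt\delta)-\chi L,\qquad
Q=\exp(\phi)\re\zeta .
\end{equation}
Away from the centers, $Q$ is a nondegenerate indefinite quadratic form in $\vv$, periodic in $t$. By (\ref{zeta}),
\[
S:=\dot\phi+\sigma-\re H=\chi(\re H-\dot L)+\tfrac12(1-\chi)\sigma-\dot\chi L+O(\delta r).
\]
Now $\chi\le1$, $\chi r\le\sqrt\delta$, $1-\chi\le r/\sqrt\delta$, and $\dot\chi=-\chi(1-\chi)\dot r/r=O(\chi(r+\delta))$. With (\ref{L}), these bounds give $|S|\le(1+O(\sqrt\delta))\,r$. Then (\ref{key}) and the Cauchy inequality yield
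\begin{equation}
\label{Qdot}
\begin{aligned}
\dot Q&=\exp(\phi)\big[S\re\zeta+\im H\im\zeta+5r|\zeta|+O(\delta r|\zeta|)\big]\\
&\ge\big(5-\sqrt{19}-O(\sqrt\delta)\big)\exp(\phi)\,\frac{|\vv|^2}{|D|^2}.
\end{aligned}
\end{equation}
For small $\delta$ the right-hand side is positive definite.

On the compact set $\Lambda$ it follows that $Q(dF\,\vv)-Q(\vv)\ge c_*|\vv|^2$ with some $c_*>0$. Also $|Q(\vv)|\le{\rm const}\,|\vv|^2$ there. So the cone $Q\ge0$ is mapped strictly into itself, and its vectors grow exponentially. The same holds for the cone $Q\le0$ under $F^{-1}$. By the cone criterion (Ref.~\cite{KH}, Corollary 6.4.8), $\Lambda$ is uniformly hyperbolic, with one stable and one unstable direction.

Inequality (\ref{Qdot}) holds along every orbit of the modified flow other than the centers. A vector tangent to a stable manifold has $Q\to0$ as $t\to+\infty$. Hence $\re\zeta<0$ along the entire stable manifolds of points of $\Lambda$. Likewise $\re\zeta>0$ along their unstable manifolds.

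\medskip\noindent\textbf{Topological type of the attractor.} We continue to work with the modified flow. The chain recurrent set of $F$ lies in the union of $\Lambda$ and the centers, so it is hyperbolic. By the spectral decomposition theorem \cite{Rob}, it is a finite union of transitive basic sets in which periodic points are dense. Every point lies on the unstable manifold of one of these sets, and at least one of them, $\Lambda_1\subset\Lambda$, is an attractor. We show that $\Lambda=\Lambda_1$.

In the stereographic coordinate $w$ of the Appendix, $\zeta=4\,dw^2/(D\Pi(w))$, where $\Pi$ is a quartic polynomial with simple zeros at the centers. Fix $t=0$. The elliptic integral $\Xi=\int\sqrt\zeta$ represents the sphere as the plane $\mathbb C$ modulo the translations by a lattice $\Gamma$ and the reflection $\Xi\mapsto-\Xi$. The centers correspond to $\Gamma/2$, and $\zeta=(d\Xi)^2$. The map $F$ lifts to a homeomorphism $\tilde F$ of the plane satisfying
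\[
\tilde F(\Xi+\gamma)=\tilde F(\Xi)+M\gamma,\qquad\gamma\in\Gamma,
\]
where $M$ is a real-linear automorphism of $\Gamma$ with determinant one.

Unstable manifolds of points of $\Lambda$ lie in $\Lambda$ and have infinite length in both directions. Their lifts are therefore graphs over the whole real axis, with a common Lipschitz constant less than 1. Lifts of stable manifolds are graphs over intervals of the imaginary axis, with Lipschitz constant at most 1. Under $\tilde F$, the endpoints of an unstable arc separate exponentially. Since $\tilde F-M$ is bounded, $M$ has spectral radius greater than 1. So no eigenvalue of $M$ has modulus one.

Let $y\in\Lambda$ be periodic. Choose a lift of $y$, and a lift $\hat F$ of a power $F^m$ that fixes this point and both branches of its stable curve. Suppose that both branches are bounded. Their endpoints $\Xi_+\ne\Xi_-$ are fixed by $\hat F$, and each branch tends to its endpoint under $\hat F^{-1}$. An endpoint cannot project to $\Lambda$: the branch would then lie on an unstable manifold, where $\re\zeta$ has the opposite sign. The only other periodic points are the centers, so $\Xi_\pm\in\Gamma/2$. Then $\hat F$ commutes with the reflections in $\Xi_+$ and $\Xi_-$, and hence with the translation by $2(\Xi_+-\Xi_-)$. This nonzero vector is fixed by $M^m$ or by $-M^m$, a contradiction.

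Thus one branch is unbounded. By the Lipschitz bounds, it crosses a lattice translate of a lifted unstable curve of $\Lambda_1$, provided the translate is taken far enough up or down. So the stable manifold of $y$ meets the closed invariant set $\Lambda_1$, and $y\in\Lambda_1$. It follows that $\Lambda_1$ is the only basic set in $\Lambda$. Every point of $\Lambda$ lies on its unstable manifold, whence $\Lambda=\Lambda_1$.

A transitive hyperbolic set with nonempty interior is the whole manifold \cite{Fi}. Therefore $\Lambda$ has empty interior. As it contains curves, it is one-dimensional, and so it is a Plykin attractor.

Return now to the unmodified flow. Its non-wandering set consists of $\Lambda$ and the four sources, so Axiom A holds. Unstable manifolds of the sources are open, and those of points of $\Lambda$ lie in $\Lambda$. All intersections of stable and unstable manifolds are therefore transversal. These two properties imply $C^1$ structural stability \cite{Robb}. Theorem 1 is proved.

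\section{Results for the coupled oscillators and for autonomous systems}
\label{sec4}

We first restore the variable $\rho$.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $0<\delta<\delta_0$. There is $\mu_0(\delta)$ such that, for $\mu>\mu_0$, the Poincar\'e map of the oscillators (\ref{osc})--(\ref{Deta}), with the overall phase eliminated, has an invariant sphere attracting all nonzero states. On this sphere the map is topologically conjugate to $F$. Its Plykin attractor is uniformly hyperbolic in the three-dimensional space of $\vs$.}
\medskip

Indeed, in terms of $Y=1/\rho$ the equations (\ref{red}) read
\[
\dot\vn=X_K(\vn)/Y,\qquad \dot Y=\mu(1-Y)-\re(\vn\cdot K\vn).
\]
Every solution with $Y>0$ eventually satisfies $Y=1+O(1/\mu)$. In the extended phase space, $Y=1$ is a compact, normally attracting critical manifold of this singularly perturbed system. By Fenichel's theorem \cite{Fe}, for large $\mu$ it persists as an invariant graph, $O(1/\mu)$-close to it in $C^2$. The graph attracts a fixed neighborhood at a rate of order $\mu$. The flow on the graph is $C^1$-close to (\ref{sph}), so Theorem 1 gives the conjugacy and the hyperbolicity within the sphere. The transverse direction is uniformly contracting, which proves Theorem 2.

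The degree of (\ref{osc}) cannot be lowered. A polynomial field on $\mathbb C^2$ that commutes with the overall phase shift has only terms of odd degree. If its degree is less than three, it is complex-linear. Its Poincar\'e map then acts on the sphere as a M\"obius transformation, which has no Plykin attractor.

\medskip
We now remove the modulation. Project the sphere from the moving center $\vnu(t)$:
\begin{equation}
\label{Z}
Z=\frac{\vn\cdot\bar\vep}{1-\vn\cdot\vnu}.
\end{equation}
This center goes to infinity, and the other three go to the points $Z=A_j(t)$. The attractor is bounded in the $Z$ plane. For a complex variable $c=c_1+ic_2$, let $D$ now stand for $5+i\sqrt2\,c_2$, and define the polynomials
\begin{equation}
\label{V}
\begin{aligned}
V={}&\bar D\Big\{i\sqrt2\,c_1\big[3(1-|Z|^2)Z+2\bar Z\big]+D\,(2Z^2+5|Z|^2-1)+9(1-3|Z|^2)\Big\}\\
&+\frac\delta4(3\sqrt3-D)\Big\{DZ^3+3(\bar D-4)(|Z|^2-1)Z+3(D-4)\bar Z+2i\sqrt2\,c_1(1-3|Z|^2)\Big\},\\
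\Omega={}&3|D|^2(1+|Z|^2)>0 .
\end{aligned}
\end{equation}
As shown in the Appendix, equation (\ref{sph}) takes the form
\begin{equation}
\label{plane}
\dot Z=3V/\Omega,\qquad c=\exp(3it).
\end{equation}
Its period is $2\pi/3$, and its Poincar\'e map $G$ satisfies $G^3=F$. Since $G$ commutes with $F$, it preserves $\Lambda$. So $\Lambda$ is a Plykin attractor for $G$ as well.

Let $c$ be the amplitude of a self-oscillator, and let a prime denote the derivative with respect to a new time $\tau$. We obtain two autonomous, mutually coupled oscillators with nonlinearity of degree five:
\begin{equation}
\label{four}
Z'=V,\qquad c'=c\,(1-|c|^2+i\Omega).
\end{equation}
The modulus of $c$ can also be used to carry the real part of $Z$. This gives a polynomial system of degree nine in the three real variables $(c_1,c_2,\xi)$:
\begin{equation}
\label{three}
c'=c\,(\kappa\re V+i\Omega),\qquad \xi'=\im V,\qquad\mbox{where}\quad Z=\frac{|c|^2-1}{2\kappa}+i\xi .
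\end{equation}

\medskip\noindent\textbf{Theorem 3.} \textit{Let $0<\delta<\delta_0$. The autonomous system (\ref{four}) has a uniformly hyperbolic attractor in $\mathbb R^4$. There is $\kappa_0(\delta)>0$ such that, for $0<\kappa<\kappa_0$, the autonomous system (\ref{three}) has a uniformly hyperbolic attractor in $\mathbb R^3$. In both cases the return map to the section $\arg c=0$, restricted to the attractor, is topologically conjugate to $G$ on the Plykin attractor $\Lambda$.}
\medskip

For the proof, put $\theta=\arg c$. In both systems $\theta'=\Omega>0$.

In (\ref{four}), the set $|c|=1$ is invariant and attracting, because $(|c|^2)'=2|c|^2(1-|c|^2)$. On this set $dZ/d\theta=V/\Omega$, which is (\ref{plane}) with $\theta=3t$. So the return map there is $G$. A trapping neighborhood of $\Lambda$, multiplied by a short interval of values of $|c|$ around 1, is trapping for the full return map. Its maximal invariant set is $\Lambda\times\{1\}$. The derivative on this set is block triangular, with diagonal blocks $dG$ and $\exp(-2\tau_r)$, where the return time $\tau_r$ is bounded away from zero. The unstable direction of $G$ is thus invariant and expanding, and the quotient by it is uniformly contracted. This gives a hyperbolic splitting with two stable directions.

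In (\ref{three}), use $(Z,\theta)$ as coordinates. Then $c=(1+2\kappa\re Z)^{1/2}\exp(i\theta)$, and
\[
\frac{d\re Z}{d\theta}=(1+2\kappa\re Z)\,\frac{\re V}{\Omega},\qquad
\frac{d\im Z}{d\theta}=\frac{\im V}{\Omega}.
\]
On any bounded set of $Z$, this differs from (\ref{plane}) by $O(\kappa)$ in $C^1$. The return map is therefore $C^1$-close to $G$ on a compact trapping neighborhood of $\Lambda$. A hyperbolic attractor persists under such a perturbation, up to topological conjugacy \cite{KH}. Theorem 3 is proved.

\section{Conclusion and discussion}
\label{sec5}

The model (\ref{osc}) has a Plykin attractor with the lowest degree of nonlinearity allowed by phase symmetry. Its coefficients are analytic in time, and its global dynamics is described completely, up to the overall phase. That phase remains neutral, as in Ref.~\cite{K1}. In the autonomous systems (\ref{four}) and (\ref{three}) the only neutral direction is that of the flow. Their attractors therefore survive all $C^1$-small perturbations, with no symmetry required. The dimension of (\ref{three}) is minimal by the Poincar\'e--Bendixson theorem.

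Some limits and consequences of these results should be noted.
\begin{itemize}
\item The thresholds $\delta_0$, $\mu_0(\delta)$ and $\kappa_0(\delta)$ are proved to exist, but I have not estimated them. The degrees five and nine are not claimed to be minimal.
\item The theorems concern new equations. They do not decide the hyperbolicity of the particular models of Refs.~\cite{K1,K2}.
\item The family bears on the question, raised in Ref.~\cite{K1}, of how a Plykin attractor can appear as a parameter varies. For $\delta=0$, equations (\ref{pu}) show that areas grow at the rate $2\re(\dot D/D)-3\re H$. By (\ref{zeta0}), the flow then preserves the measure with density $r^{-3/2}|D|^{-2}$. This measure is finite and has full support, so there is no proper attracting set. The Plykin attractor is present for every small $\delta>0$. It is thus born directly from a measure-preserving flow, with no intermediate bifurcations.
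\end{itemize}

\section*{Appendix}

\noindent\textbf{The products (\ref{tab}).} From (\ref{nu}),
\[
\sum\nu_j=0,\qquad \sum\varepsilon_j=i\sqrt3,\qquad \sum\varepsilon_j^2=0,\qquad \bar\varepsilon_j=\varepsilon_j-2i/\sqrt3 .
\]
Since $A\vep=\vnu$, we have $\vep\cdot A\vep=\vep\cdot A\bar\vep=0$ and $\vep\cdot A\vnu=1$. Then (\ref{frame}) gives $\vnu\cdot A\vnu=T$. Expanding $\bar\varepsilon_j^{\,2}$ gives $\bar\vep\cdot A\bar\vep=-4T/3$. Next,
\[
\nu_j^2=1-\varepsilon_j^2+\frac{2i}{\sqrt3}\varepsilon_j,\qquad
\sum\frac1{\varepsilon_j}=\frac{-3/2}{\varepsilon_1\varepsilon_2\varepsilon_3}=-\frac{9i\sqrt3}{D}.
\]
Hence $\sum\nu_j^2/\varepsilon_j=i\sqrt3\,(1-9/D)$, and
\[
\vnu\cdot A\bar\vep=1-\frac{2i}{\sqrt3}\sum\frac{\nu_j^2}{\varepsilon_j}=3-\frac{18}D .
\]

For the second row use
\[
3\varepsilon_j^2=-\cos2t_j-2i\sqrt2\sin t_j,\qquad
3\varepsilon_j\nu_j=i\sqrt2\cos t_j-\sin2t_j,\qquad
3\nu_j^2=1+\cos2t_j .
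\]
Summation over $j$ removes all harmonics whose order is not divisible by 3. This gives the first three entries, and (\ref{frame}) gives the fourth. In the same way,
\[
\sum B_j\nu_j=\sqrt{3/2}\,\cos3t,\qquad \sum B_j\varepsilon_j=-\sqrt{3/2}\,(\sin3t-i\sqrt2).
\]
The last two entries follow from these sums and the expression for $\bar\varepsilon_j$.

\medskip\noindent\textbf{Stereographic coordinates.} Let $w=(\vn\cdot\vep)/(1+\vn\cdot\vnu)=1/Z$ and ${\bf E}(w)=\vep-2w\vnu-w^2\bar\vep$. Then
\[
\vn=\frac{\bar w\vep+w\bar\vep+(1-|w|^2)\vnu}{1+|w|^2}=\frac{\bar w\,{\bf E}}{1+|w|^2}-\frac12\,\partial_w{\bf E}.
\]
The vector $\ve={\bf E}/(1+|w|^2)$ is a frame at $\vn$, in which $u=2\,dw/(1+|w|^2)$. With $\Pi={\bf E}\cdot A{\bf E}$ we have $p=\Pi/(1+|w|^2)^2$. This gives the formula for $\zeta$ used in Section~\ref{sec3}.

Put $\Pi_K={\bf E}\cdot K{\bf E}$. At fixed $\vn$, the motion of $\vnu$ and $\vep$ contributes $-(1+w^2)/2$ to $\dot w$. Adding the contribution of (\ref{frame}), we find
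\[
2\dot w=\frac{\bar w\,\Pi_K}{1+|w|^2}-\frac14\,\partial_w\Pi_K-1-w^2 .
\]
In terms of $Z$ and $\Theta(Z)=Z^4\Pi_K(1/Z)$, this reads
\begin{equation}
\label{ZZ}
2(1+|Z|^2)\dot Z=\bar Z\Theta+(1+|Z|^2)\Big(1+Z^2-\frac14\,\partial_Z\Theta\Big).
\end{equation}
By (\ref{tab}), $\Theta=\Theta_A+\delta\eta\,\Theta_B$, where
\[
\begin{aligned}
\Theta_A&=-4Z^3+4TZ^2+(12-72/D)Z-4T/3,\\
\Theta_B&=-\tfrac12DZ^4+3(\bar D-4)Z^2-4i\sqrt2\,Z\cos3t+\tfrac32(D-4).
\end{aligned}
\]
Write $\Theta=\sum\Theta_mZ^m$. Since $\Theta_3=-4$, all terms of degree above three cancel in (\ref{ZZ}). Its right-hand side becomes
\[
-\Theta_4Z^3+\tfrac12\Theta_2(|Z|^2-1)Z+4Z^2+\big(1+\tfrac34\Theta_1\big)|Z|^2+\Theta_0\bar Z+1-\tfrac14\Theta_1 .
\]
Multiplying by $|D|^2/2$ and using $DT=-3i\sqrt2\cos3t$, we obtain the polynomial $V$ of (\ref{V}). This proves (\ref{plane}).

\end{document}
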